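\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Del}{\textup{(Del)}}
\newcommand{\Spl}{\textup{(Spl)}}
\newcommand{\Cl}{\textup{(Cl)}}

\begin{document}

\title[Strongly nonfinitely based ai-semirings]{Strongly nonfinitely based ai-semirings beyond $S_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiring, finite basis problem, strongly nonfinitely based, flat semiring}

\begin{abstract}
We give two classifications of the finite additively idempotent semirings that lie in the variety of a finitely based finite one. The first is within the class of semirings having no two-element lattice as a subsemiring, which includes all flat semirings. There the answer is that subgroups must have abelian Sylow subgroups and one of three explicit laws must hold. The second places no restriction on the larger semiring: if some local monoid fails $x^{\omega+1}\leq x$, then the semiring is strongly nonfinitely based precisely when it fails the first of these laws. We obtain strongly nonfinitely based semirings whose varieties contain neither $S_7$ nor any nontrivial group. One has five elements, and another has both $0$ and $1$.
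\end{abstract}

\maketitle

\section{Introduction}
An \emph{ai-semiring} is an algebra $\langle S;+,\cdot\rangle$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. It is ordered by $a\leq b\Leftrightarrow a+b=b$. It is \emph{finitely based} (FB) if the variety $\V(S)$ that it generates has a finite equational basis, and \emph{nonfinitely based} (NFB) otherwise. A finite ai-semiring $S$ is \emph{strongly nonfinitely based} (SNFB) if every finite ai-semiring $T$ with $S\in\V(T)$ is NFB. One SNFB semiring therefore settles the finite basis problem for everything above it. Conversely, the semirings that are not SNFB are the only possible building blocks of finitely based finite ai-semirings.

Jackson, Ren and Zhao \cite{JRZ} found two ways in which the NFB property spreads. They proved that a finite ai-semiring with a nonabelian nilpotent subgroup is SNFB. They also showed that the property passes to many semirings from the $3$-element semiring $S_7$. We give its tables alongside those of $S_{53}$, which has the same multiplication.
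\begin{center}
\begin{tabular}{c|ccc}
$\cdot$&1&$a$&0\\ \hline
$1$&1&$a$&0\\
$a$&$a$&0&0\\
$0$&0&0&0
\end{tabular}\qquad
\begin{tabular}{c|ccc}
$+$ in $S_7$&1&$a$&0\\ \hline
$1$&1&0&0\\
$a$&0&$a$&0\\
$0$&0&0&0
\end{tabular}\qquad
\begin{tabular}{c|ccc}
$+$ in $S_{53}$&1&$a$&0\\ \hline
$1$&1&$a$&0\\
$a$&$a$&$a$&0\\
$0$&0&0&0
\end{tabular}
\end{center}
After further progress by Gao, Jackson, Ren and Zhao \cite{GJRZ}, the semiring $S_7$ was proved SNFB by Wang, Yin and Wang \cite{WYW} and by Yue and Shao \cite{YS}. Ren, Yue and Zhou \cite{RYZ} have treated the stronger property of being inherently nonfinitely based, and Gusev, Sapir and Volkov \cite{GSV} separated the two properties for semigroups. In the other direction, particular NFB semirings have been placed inside finitely based finitely generated varieties by Shao, Ren and Gao \cite{SRG} and by Ma and Yue \cite{MY}. This leaves the question of where the boundary lies, and in particular whether $S_7$ and groups account for all SNFB semirings.

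We find that they do not, and we locate the boundary in two large classes. It is described by three laws. In them $e,f,g,h$ range over multiplicative idempotents, the other letters range over all elements, and $x^\omega$ is the idempotent power of $x$:
\begin{gather}
e\,ab\,f\ \leq\ e\,a\,(xgy)\,b\,f,\tag{Del}\\
g\,p\,e\,s'\,h\ \leq\ g\,p\,e\,s\,h+g\,p'\,e\,s'\,h,\tag{Spl}\\
gp\,x^{\omega+1}\,sh=gp\,x\,sh\quad\text{and}\quad gp\,xe\,sh=gp\,ex\,sh.\tag{Cl}
\end{gather}
Away from the ends of a long word, these say respectively that long factors may be \emph{deleted}, that two words may be \emph{spliced} along a common long factor, and that multiplication is that of a \emph{Clifford} semigroup.

Call a semiring \emph{lattice-free} if the two-element distributive lattice $D_2$ is not a subsemiring. Flat semirings, nilpotent semirings and the semirings of nonempty subsets of finite groups are all lattice-free. Our first main result, Theorem~\ref{thm:main}, is that a finite ai-semiring lies in the variety of a finitely based finite lattice-free one if and only if it is lattice-free, its subgroups have abelian Sylow subgroups, and it satisfies \Del, \Spl\ or \Cl. In particular a finite flat semiring that fails all three laws is NFB.

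Our second main result, Theorem~\ref{thm:absolute}, allows an arbitrary larger semiring. Suppose that some local monoid $eSe$ fails $x^{\omega+1}\leq x$, as happens whenever $\V(S)$ contains $S_7$ or $S_{53}$. Then $S$ is SNFB if and only if it fails \Del. The strong nonfinite basis property of $S_7$ is one instance. Another is a $5$-element semiring whose variety contains neither $S_7$ nor a nontrivial group. We know of no earlier SNFB ai-semiring of this kind. Both criteria can be checked in polynomial time.

These results fall short of classifying all SNFB ai-semirings. What remains open is the role of semirings that contain $D_2$ and satisfy $x^{\omega+1}\leq x$ locally. Theorem~\ref{thm:E} shows that this class holds further SNFB examples.

Section~\ref{sec:prelim} sets up the local laws and the closed sets of words with which we work. In Section~\ref{sec:FB} we show that each of the three laws leads to a finitely based finitely generated variety. Section~\ref{sec:layered} contains the main nonfinite basis argument. Random families of words take the place there of the hypergraphs in \cite{JRZ}, and the selection method is in the tradition of Erd\H{o}s and Hajnal \cite{EH}. Section~\ref{sec:S7} treats $S_7$ and the example with $0$ and $1$. The classifications are proved in Section~\ref{sec:class}, and Section~\ref{sec:problems} lists some problems.

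\section{Semirings and closed sets}\label{sec:prelim}
The signature is $\{+,\cdot\}$ throughout. Idempotents, subgroups and Green's relations refer to multiplication, and Howie \cite{How} is our reference for semigroup theory. The symbol $\omega$ denotes an integer greater than $1$ such that $x^\omega$ is idempotent in each of the finite semirings under discussion. On writing idempotents as $\omega$-powers, our laws become identities, so they pass from $T$ to the finite members of $\V(T)$.

A \emph{flat semiring} has a multiplicative zero $0$ with $x+y=0$ whenever $x\neq y$. For a group $G$, the flat semiring on $G\cup\{0\}$ is written $\flat(G)$. We use three known facts.
\begin{enumerate}[(F1)]
\item Every subgroup of a finite ai-semiring is an antichain \cite[Lemma 6.2]{JRZ}.
\item A finite ai-semiring with a nonabelian nilpotent subgroup is SNFB \cite[Theorem 6.1]{JRZ}.
\item If $G$ is a finite group with abelian Sylow subgroups, then $\flat(G)$ is FB \cite[Theorem 7.3]{Jac}.
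\end{enumerate}

Three conditions on the local monoids $eSe$ will recur:
\[
\textup{(L0)}\ \ e\leq (exe)^\omega,\qquad
\textup{(L1)}\ \ e\leq exe,\qquad
\textup{(L2)}\ \ (exe)^{\omega+1}\leq exe.
\]
For ordered semigroups, (L1) is familiar from the work of Pin and Weil \cite{PW}. Clearly (L1) implies (L0). Taking all idempotents equal shows that \Del\ implies (L1) and that \Cl\ implies (L2). In the same way \Spl\ gives $e\leq exe$ and $(exe)^2\leq exe$, so it implies both (L1) and (L2).

\begin{lem}\label{lem:local}
Let $S$ be a finite ai-semiring.
\begin{enumerate}
\item $S$ is lattice-free if and only if it satisfies \textup{(L0)}.
\item If $S_7\notin\V(S)$, then $S$ satisfies \textup{(L1)} or \textup{(L2)}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The lattice $D_2$ fails (L0). Conversely, if $f=(exe)^\omega$ and $e\not\leq f$, then $\{f,e+f\}$ is a copy of $D_2$.

(2) Suppose that $b\in eSe$ has $e\not\leq b$, and that $c\in fSf$ has $c^{\omega+1}\not\leq c$. In $S\times S$ put $z=(b,c)$ and $z^0=(e,f)$. Then $z^0\not\leq z$. For $i\geq2$ we have $z^i\not\leq z$, as otherwise $c^{\omega+1}=c^{1+\omega(i-1)}\leq c$. It follows that $z^i\not\leq z^0$ for $i\geq1$. So a sum of powers of $z$ equals $z^0$ only if every exponent is $0$, and equals $z$ only if every exponent is $1$. Hence $z^0\mapsto1$, $z\mapsto a$ defines a homomorphism from the semiring of all such sums onto $S_7$.
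\end{proof}

Let $X$ be a countably infinite set of variables. Terms are identified with finite nonempty subsets of $X^+$. Every identity is then equivalent to finitely many \emph{inequalities} $q\leq u$, where $q$ is a word and $u$ is a term. A word is \emph{linear} if it has no repeated letter, and its \emph{content} is its set of letters. A \emph{subword} is a subsequence, while a \emph{factor} consists of consecutive letters.

\begin{defn}
Let $\mathcal V$ be a variety of ai-semirings. A set $U\subseteq X^+$ is \emph{$n$-closed} for $\mathcal V$ if $w\in U$ whenever $u_1,\dots,u_n\in U$ and $\mathcal V$ satisfies $w\leq u_1+\dots+u_n$. It is \emph{closed} if it is $n$-closed for every $n$.
\end{defn}

For any $U\subseteq X^+$, identify two terms $A,B$ if $pAs\subseteq U\Leftrightarrow pBs\subseteq U$ for all $p,s\in X^*$. This is a congruence, and we write $S_U$ for the quotient. It is Pol\'ak's syntactic semiring \cite{Pol}. The semiring $S_U$ satisfies $q\leq u$ precisely when
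\[
p\,\theta(u)\,s\subseteq U\ \Longrightarrow\ p\,\theta(q)\,s\subseteq U
\]
for all $p,s\in X^*$ and all substitutions $\theta$ of terms for variables. In that case we say that $U$ \emph{obeys} $q\leq u$. If $q$ is linear, then it is enough to check substitutions of single words. If $\mathcal V$ is defined by a set $\Sigma$ of inequalities, then
\[
U\text{ is closed}\iff U\text{ obeys }\Sigma\iff S_U\in\mathcal V,
\]
since each condition immediately implies the next and the last implies the first.

\begin{lem}\label{lem:nclosed}
If $\mathcal V$ is FB, then there is $n$ such that every $n$-closed set is closed.
\end{lem}
\begin{proof}
Take a finite basis $\Sigma$ of inequalities, in which words have length at most $\ell$ and terms have at most $r$ words. Put $n=r\ell^\ell$ and let $U$ be $n$-closed. Suppose that $q\leq u$ is in $\Sigma$, that $p\theta(u)s\subseteq U$, and that $w\in\theta(q)$. Forming $w$ uses at most $\ell$ words from each $\theta(x)$. We may therefore shrink each $\theta(x)$ to at most $\ell$ words and still have $w\in\theta(q)$. Then $p\theta(u)s$ has at most $n$ words, so $pws\in U$. Thus $U$ obeys $\Sigma$.
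\end{proof}

Call a family of subsets of $X^+$ \emph{bounded} if its members are recognised by semigroups of bounded finite order. The families used below are bounded for a simple reason. For each member, $X$ splits into boundedly many classes of interchangeable letters, and over these classes the member is one of finitely many regular languages.

\begin{lem}\label{lem:fg}
Let $\mathcal K$ be a bounded family of sets whose complements are closed for $\mathcal V$. Suppose that whenever $U$ is closed and $q\notin U$, some $K\in\mathcal K$ contains $q$ and is disjoint from $U$. Then $\mathcal V$ is generated by a finite semiring.
\end{lem}
\begin{proof}
If $K$ is recognised by a semigroup of order $t$, then $S_{X^+\setminus K}$ has at most $2^t$ elements. So the semirings $S_{X^+\setminus K}$ with $K\in\mathcal K$ fall into finitely many isomorphism types, all finite and all in $\mathcal V$. Suppose that $q\leq u$ fails in $\mathcal V$. The set $U$ of words $w$ for which $\mathcal V$ satisfies $w\leq u$ is closed, contains $u$ and omits $q$. For the corresponding $K$, the inequality $q\leq u$ fails in $S_{X^+\setminus K}$. The product of one semiring of each type therefore generates $\mathcal V$.
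\end{proof}

\section{Three families of finitely based varieties}\label{sec:FB}
In this section $S$ is a finite ai-semiring and $k=|S|+1$. A word is \emph{long} if its length is at least $k$. In a product of $k$ elements of $S$, two prefixes have the same value. Hence every such product can be written as $ueu'$ with $u,u'\in S$ and $e$ idempotent.

We start with splicing. The argument resembles the treatment of locally testable languages by Brzozowski and Simon \cite{BS}.

\begin{pro}\label{pro:spl}
If $S$ satisfies \Spl, then $S\in\V(T)$ for a finitely based finite lattice-free $T$.
\end{pro}
\begin{proof}
Let $\mathcal V$ be defined by the inequalities
\begin{equation}\label{eq:spl}
\alpha\,p\,v\,s'\beta\ \leq\ \alpha\,p\,v\,s\,\beta+\alpha\,p'v\,s'\beta.
\end{equation}
Here $\alpha,v,\beta$ are products of $k$ variables each, each of $p,p',s,s'$ is a variable or is empty, and all these variables are distinct. Writing the values of $\alpha,v,\beta$ in the form $ueu'$ shows that $S\in\mathcal V$. Finite members of $\mathcal V$ satisfy \Spl, so they are lattice-free.

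We apply Lemma~\ref{lem:fg}. Let $\mathcal K$ consist of the sets $\{q\}$ with $|q|<3k$, together with the sets
\[
\alpha\gamma X^*\beta,\qquad \alpha X^*\gamma'X^*\beta,\qquad \alpha X^*\gamma\beta
\]
for words with $|\alpha|=|\beta|=|\gamma|=k$ and $|\gamma'|=k+1$.

First we check that complements are closed. An instance of \eqref{eq:spl}, in context, has left side $AvB$ and right side $AvB_1+A_1vB$. Here $v$ is long, $A$ and $A_1$ share a long prefix, and $B$ and $B_1$ share a long suffix. Suppose that $AvB\in K\in\mathcal K$. Then $K$ is not a singleton, as $|AvB|\geq3k$. The distinguished occurrence of $\gamma$ or $\gamma'$ is too short to meet both $A$ and $B$. If $K=\alpha\gamma X^*\beta$, then $\gamma$ lies within $Av$, and so $AvB_1\in K$. The case $K=\alpha X^*\gamma\beta$ is dual. In the remaining case, $\gamma'$ lies within $Av$ or within $vB$, and accordingly $AvB_1\in K$ or $A_1vB\in K$.

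Now let $U$ be closed and $q\notin U$. If $|q|<3k$, take $K=\{q\}$. Otherwise write $q=\alpha y_1\cdots y_\ell\beta$ with $|\alpha|=|\beta|=k$ and $\ell\geq k$. Then $q$ lies in each of the sets
\[
\alpha y_1\cdots y_kX^*\beta,\qquad
\alpha X^*y_{i-k}\cdots y_iX^*\beta\ \ (k<i\leq\ell),\qquad
\alpha X^*y_{\ell-k+1}\cdots y_\ell\beta.
\]
Suppose that all of them meet $U$. We show by induction that $\alpha y_1\cdots y_iX^*\beta$ meets $U$ for $k\leq i\leq\ell$. To pass from $i-1$ to $i$, apply \eqref{eq:spl} with $v=y_{i-k}\cdots y_{i-1}$. One more application, with $v=y_{\ell-k+1}\cdots y_\ell$, gives $q\in U$. This is a contradiction, so one of the sets is disjoint from $U$.
\end{proof}

\begin{pro}\label{pro:del}
If $S$ satisfies \Del, then $S\in\V(T)$ for a finitely based finite lattice-free $T$.
\end{pro}
\begin{proof}
Put $N=k(|S|+2)$ and $M=2k(N+1)$. A factor of a word, possibly empty, is \emph{inner} if at least $k$ letters precede it and at least $k$ follow it. A \emph{frame} of a word $w$ with $|w|\geq2k$ is a set $I$ of at most $N$ positions that includes the first $k$ and the last $k$. Its \emph{gaps} are the inner factors, possibly empty, that lie between consecutive positions of $I$. Let $K(w,I)$ be the set of words obtained from $w$ by replacing any number of gaps by arbitrary long words.

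In a word $W\in K(w,I)$, call the letters that come from $I$ \emph{marked}. They include the first $k$ and last $k$ letters of $W$. The following is immediate.
\begin{itemize}
\item[($*$)] If disjoint inner factors of $W$ that contain no marked letter are replaced by long words, then the result is still in $K(w,I)$.
\end{itemize}

Let $\mathcal V$ be defined by the following finitely many inequalities.
\begin{enumerate}[(a)]
\item $\alpha\beta\leq\alpha\zeta\beta$, where $\alpha,\zeta,\beta$ are products of $k$ variables each, all distinct.
\item $x_1\cdots x_M\leq u$, where $u$ is the sum of all words obtained from $x_1\cdots x_M$ by deleting one long inner factor.
\item $x_1\cdots x_m\leq\sum_Iw_I$, for $2k\leq m<M$. Here $I$ runs over the frames of $x_1\cdots x_m$, and $w_I$ is obtained by replacing some of the gaps of $I$ by products of $k$ new variables. All new variables are distinct, and we take one inequality for every choice of the gaps to be replaced.
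\end{enumerate}
By (a), finite members of $\mathcal V$ satisfy (L1), so they are lattice-free.

We verify that $S\in\mathcal V$. The law \Del\ gives (a). Fix an assignment into $S$. In a word of length at least $N$, two of the prefixes of lengths $k,2k,\dots,(|S|+1)k$ have the same value. So some long inner factor can be deleted without changing the value, and this gives (b). For (c), repeat such deletions in $x_1\cdots x_m$ until fewer than $N$ letters remain. The remaining positions form a frame $I$ whose nonempty gaps are all long. Thus $w_I$ is obtained from the remaining word by inserting long inner factors. By (a), its value is at least that of $x_1\cdots x_m$.

Let $\mathcal K$ consist of the sets $\{q\}$ with $|q|<2k$ and the sets $K(w,I)$ with $2k\leq|w|<M$. Complements of the singletons are closed, since every left side above has length at least $2k$. Suppose then that $W\in K=K(w,I)$ is an instance, in context, of one of the left sides. We need the corresponding instance of some word on the right side to lie in $K$.

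For (a) this is ($*$). For (b) and (c), call a variable of the left side \emph{middle} if it is not among the first $k$ or last $k$. At most $N-2k$ middle variables have a marked letter in their image. In (c), these variables together with the first $k$ and last $k$ form a frame $I'$, and the instance of $w_{I'}$ lies in $K$ by ($*$). In (b), there are $2kN$ middle variables, so some $2k$ consecutive ones have no marked letter in their images. Deleting the first $k$ of these replaces an unmarked inner factor by a long word, and ($*$) applies again.

Finally let $U$ be closed and $q\notin U$. We may assume that $|q|\geq2k$. Repeated use of (b) deletes long inner factors from $q$ and produces a word $w\notin U$ with $2k\leq|w|<M$. If $K(w,I)$ met $U$ for every frame $I$, then an inequality of type (c) would give $w\in U$. So some $K(w,I)$ is disjoint from $U$, and it contains $q$ by ($*$). Lemma~\ref{lem:fg} completes the proof.
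\end{proof}

\begin{pro}\label{pro:cl}
If $S$ is lattice-free, satisfies \Cl, and all its subgroups have abelian Sylow subgroups, then $S\in\V(T)$ for a finitely based finite lattice-free $T$.
\end{pro}
\begin{proof}
Identify $x,y\in S$ if $\alpha x\beta=\alpha y\beta$ whenever $\alpha$ and $\beta$ are products of $k$ elements. This is a congruence. By \Cl, the multiplicative reduct of the quotient $Q$ is a Clifford semigroup. Let $G$ be the direct product of the maximal subgroups $G_e$ of $Q$. Each $G_e$ is an image of a subgroup of $S$, so $G$ has abelian Sylow subgroups.

We claim that $Q\in\V(\flat(G))$. Define $\chi_e\colon Q\to\flat(G_e)$ by $\chi_e(x)=xe$ if $xe\in G_e$, and $\chi_e(x)=0$ otherwise. As $Q$ is Clifford, these maps preserve multiplication and together separate points. Suppose that $z\in Qe$ and $z\leq\gamma\in G_e$. Then $z^\omega\leq e$, while $e\leq z^\omega$ by (L0). So $z\in G_e$, and $z=\gamma$ by (F1). Hence $xe+ye\in G_e$ if and only if $xe=ye\in G_e$. Thus $\chi_e$ preserves addition, and the claim follows.

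By (F3), $\flat(G)$ has a finite basis $\Sigma$ of inequalities. Let $\mathcal V$ be defined by the inequalities $\alpha w\beta\leq\alpha u\beta$ for $w\leq u$ in $\Sigma$, where $\alpha$ and $\beta$ are products of $k$ new variables each. Then $S\in\mathcal V$.

If $U$ is closed for $\mathcal V$ and $\alpha,\beta$ are words of length $k$, then
\[
U_{\alpha,\beta}=\{w\in X^+\mid\alpha w\beta\in U\}
\]
obeys $\Sigma$, and so is closed for $\V(\flat(G))$. In particular, $\mathcal V$ satisfies every inequality of $\flat(G)$ once it is enclosed between $\alpha$ and $\beta$. Since $\flat(G)$ satisfies (L0), so do the finite members of $\mathcal V$.

Let $\mathcal K$ consist of the sets $\{q\}$ with $|q|\leq2k$ and the sets $\alpha L\beta$ with $|\alpha|=|\beta|=k$. Here $L$ is either $X^+$ or $\{w\mid\varphi(w)\not\leq c\}$, for an assignment $\varphi$ into $\flat(G)$ and an element $c\in\flat(G)$. In either case the complement of $L$ is closed for $\V(\flat(G))$.

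Complements of the singletons are closed for $\mathcal V$, by length. Suppose that $w\leq u$ is in $\Sigma$, that $A,B$ are long words, and that $Aw'B\in\alpha L\beta$ for some $w'\in\theta(w)$. Then $A=\alpha A'$ and $B=B'\beta$ with $A'w'B'\in L$. So $A'u'B'\in L$ for some $u'\in\theta(u)$, and $Au'B\in\alpha L\beta$. Hence the complement of $\alpha L\beta$ is closed for $\mathcal V$.

Now let $U$ be closed and $q\notin U$. We may assume that $q=\alpha q'\beta$ with $q'$ nonempty, so $q'\notin U_{\alpha,\beta}$. If $U_{\alpha,\beta}$ is empty, take $L=X^+$. Otherwise, for each finite nonempty $u\subseteq U_{\alpha,\beta}$ there is a pair $(\varphi,c)$ with $\varphi(u)\leq c$ and $\varphi(q')\not\leq c$. By compactness of $\flat(G)^X\times\flat(G)$, one pair serves for all $u$, and we take the $L$ that it defines. In both cases $\alpha L\beta$ contains $q$ and is disjoint from $U$. Now apply Lemma~\ref{lem:fg}.
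\end{proof}

\section{Layered words and the nonfinite basis property}\label{sec:layered}
We now construct inequalities that hold in a given finite lattice-free semiring. They rest on the following observation: almost all the factors of a product can be exchanged for other prescribed elements without lowering its value.

\begin{lem}\label{lem:hybrid}
Let $T$ be a finite lattice-free ai-semiring. There is $R$ such that, for all $m$ and all $a_1,\dots,a_m,b_1,\dots,b_m\in T$, some set $I\subseteq\{1,\dots,m\}$ with $|I|<R$ satisfies
\[
a_1\cdots a_m\leq c_1\cdots c_m,\quad\text{where $c_i=a_i$ for $i\in I$ and $c_i=b_i$ for $i\notin I$.}
\]
\end{lem}
\begin{proof}
By Ramsey's Theorem there is $R$ such that every sequence of at least $R$ elements of $T\times T$ has $2\omega+1$ consecutive nonempty factors with the same idempotent value. The required inequality holds for $I=\{1,\dots,m\}$. Choose $I$ of least size for which it holds, and suppose that $|I|\geq R$.

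Cut the sequence of pairs $(c_i,b_i)$ into $|I|$ pieces, each containing one position of $I$. We obtain $2\omega+1$ consecutive groups of pieces, all with the same idempotent value $(e,f)$. Remove from $I$ the positions in the even-numbered groups. This changes a factor of $c_1\cdots c_m$ with value $e$ into one with value $(ef)^\omega e=(efe)^\omega$. By (L0) the product does not decrease, contradicting the choice of $I$.
\end{proof}

Suppose that some variables have been divided into \emph{layers} $1,\dots,m$. A word is \emph{layered} if it has length $m$ and its $i$th letter lies in layer $i$ for every $i$.

\begin{lem}\label{lem:layered}
Let $T$ be a finite lattice-free ai-semiring and $n\geq2$. For some $m\geq2$ there are a finite set $U$ of layered words and a layered word $q\notin U$ such that
\begin{enumerate}
\item $T$ satisfies $q\leq\sum U$;
\item any $n$ or fewer distinct words of $U$ have pairwise different letters in some layer.
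\end{enumerate}
\end{lem}
\begin{proof}
Take $R$ from Lemma~\ref{lem:hybrid} and let $m\geq R$ be large. Layer $i$ consists of the variables $x_{i,j}$ with $0\leq j\leq n^2$. Put $q=x_{1,0}\cdots x_{m,0}$. For $|I|<R$ and $z\in\{1,\dots,n^2\}^m$, let $u_{I,z}$ be the layered word whose $i$th letter is $x_{i,0}$ if $i\in I$ and $x_{i,z_i}$ otherwise. None of these words is $q$.

There are at most $m^R$ sets $I$. For each of them make $m^{R+2}$ independent trials, choosing $z$ uniformly at random, and let $U$ consist of the resulting words $u_{I,z}$.

Fix an assignment $\varphi$ into $T$. By Lemma~\ref{lem:hybrid}, every $z$ has some $I$ with $\varphi(q)\leq\varphi(u_{I,z})$. So a single $I$ serves for a proportion at least $m^{-R}$ of all $z$. Summing over assignments, (1) fails with probability at most
\[
|T|^{m(n^2+1)}(1-m^{-R})^{m^{R+2}}\leq|T|^{m(n^2+1)}\exp(-m^2).
\]

Next fix $n$ trials. At least $m-nR$ layers lie outside all of their sets $I$. In each such layer, independently, two of the $n$ letters coincide with probability less than $1/2$. So (2) fails with probability at most $m^{n(2R+2)}2^{-(m-nR)}$. Both bounds tend to $0$ as $m\to\infty$.
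\end{proof}

Say that \emph{linear words are minimal} for $T$ if, for every $m$, the only word $w$ over $x_1,\dots,x_m$ for which $T$ satisfies $w\leq x_1\cdots x_m$ is $x_1\cdots x_m$ itself. The same notion for Zimin words is used in \cite{RYZ}.

\begin{thm}\label{thm:NFB}
Let $T$ be a finite lattice-free ai-semiring that fails \Spl. If linear words are minimal for $T$, then $T$ is NFB.
\end{thm}
\begin{proof}
Let $n\geq2$ and take $U$ and $q$ from Lemma~\ref{lem:layered}. The set $U$ is not closed for $\V(T)$. By Lemma~\ref{lem:nclosed} it suffices to show that $U$ is $n$-closed.

Suppose that $T$ satisfies $w\leq u_1+\dots+u_r$, for distinct $u_1,\dots,u_r\in U$ with $r\leq n$. Place all unused variables in layer $1$. Substituting $x_i$ for every variable in layer $i$ turns the right side into $x_1\cdots x_m$. By minimality $w$ is layered, say $w=w_1\cdots w_m$. Let $j$ be a layer in which $u_1,\dots,u_r$ have pairwise different letters.

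We claim that for each $i\neq j$, one of $u_1,\dots,u_r$ contains both $w_i$ and $w_j$. At most one of these words contains $w_j$, so the claim shows that $w$ equals that word.

Suppose that the claim fails for $i$. Let $Z$ be the set of letters in layer $j$ of those words $u_l$ that contain $w_i$. Then $w_j\notin Z$. Also each $u_l$ contains $w_i$ if and only if it contains a letter of $Z$. Choose elements that witness the failure of \Spl:
\[
gpes'h\not\leq gpesh+gp'es'h.
\]
Assign $g$ to the variables in layers before both $i$ and $j$. Assign $e$ to those strictly between, and $h$ to those after both. On layers $i$ and $j$ use the following values.
\begin{center}
\begin{tabular}{c|cccc}
&$w_i$&rest of layer $i$&$Z$&rest of layer $j$\\ \hline
$i<j$&$gpe$&$gp'e$&$esh$&$es'h$\\
$j<i$&$es'h$&$esh$&$gp'e$&$gpe$
\end{tabular}
\end{center}
Every $u_l$ takes the value $gpesh$ or $gp'es'h$, while $w$ takes the value $gpes'h$. This contradicts $w\leq u_1+\dots+u_r$.
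\end{proof}

\section{The semiring $S_7$, and an example with $0$ and $1$}\label{sec:S7}
In this section the larger semiring is arbitrary, so Lemma~\ref{lem:hybrid} is not available. We use subwords of a linear word instead.

\begin{lem}\label{lem:coverfree}
Let $T$ be a finite semigroup and $n\geq2$. For some $m$ there is a set $\mathcal F$ of proper subwords of $q=x_1\cdots x_m\,z\,y_1\cdots y_m$, each containing $z$, such that
\begin{enumerate}
\item under every assignment into $T$, some word of $\mathcal F$ has the same value as $q$;
\item among any $n$ or fewer distinct words of $\mathcal F$, each has a letter $x_i$ and a letter $y_j$ that occur in none of the others.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t=|T|$ and $m=(t+1)b$, with $b$ large. Divide each of the two halves $x_1\cdots x_m$ and $y_1\cdots y_m$ into $b$ blocks of length $t+1$. A \emph{scheme} $\sigma$ for a half consists of a set of at most $2t$ of its letters and a nonempty interval of $\{1,\dots,t+1\}$. For a set $B$ of blocks, let $w(\sigma,B)$ be the subword made up of those letters together with the specified interval of each block in $B$.

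Fix an assignment and a half. In each block, two of the $t+1$ prefixes of the half that end there have the same value. Call the factor between them a \emph{loop}. Put $\delta=1/(t(t+1)^2)$. There is a set $D$ of at least $\delta b$ blocks whose loops occupy the same interval and have the same prefix value.

Every word has a subword of length at most $t$ with the same value. Choose such subwords for the part of the half before the first loop of $D$ and for the part after the last. Their letters, with the common interval, form a scheme $\sigma$. For every $B\subseteq D$, the word $w(\sigma,B)$ has the same value as the whole half.

For each pair $\sigma,\sigma'$ of schemes for the two halves, make $b^2$ independent trials. For large $b$ there are at most $b^c$ trials in all, where $c=4t+3$. Put $L=nc+1$. In each trial choose $L$ blocks independently and uniformly in each half, giving sets $B$ and $B'$, and put $w(\sigma,B)\,z\,w(\sigma',B')$ into $\mathcal F$. These words have bounded length, so they are proper subwords when $b$ is large.

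By the above, (1) fails with probability at most $t^{2m+1}(1-\delta^{2L})^{b^2}$. For (2), note that the words from $n-1$ trials meet at most $n(L+2t)$ blocks of each half. So (2) fails with probability at most $2n\,b^{nc}\big(n(L+2t)/b\big)^L$. Both bounds tend to $0$ as $b\to\infty$.
\end{proof}

The next theorem is due to Wang, Yin and Wang \cite{WYW} and to Yue and Shao \cite{YS}. We include a proof because it is now short.

\begin{thm}\label{thm:S7}
The semiring $S_7$ is SNFB.
\end{thm}
\begin{proof}
Let $T$ be finite with $S_7\in\V(T)$, and let $n\geq2$. Take $\mathcal F$ from Lemma~\ref{lem:coverfree}, and let $U$ be the set of all rearrangements of its words. Then $q\notin U$, so $U$ is not closed for $\V(T)$. We show that $U$ is $n$-closed.

As $S_7$ is commutative, we may suppose that it satisfies $w\leq u_1+\dots+u_r$ for distinct $u_1,\dots,u_r\in\mathcal F$ with $r\leq n$. Let $p_i$ be a letter that occurs in $u_i$ only. Suppose that a set $Z$ of variables meets each $u_i$ exactly once. Assigning $a$ to $Z$ and $1$ to all other variables shows that $w$ has exactly one occurrence of a letter of $Z$.

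Taking $Z=\{p_1,\dots,p_r\}$, we may assume that $p_1$ occurs once in $w$ and that no other $p_i$ occurs. For any variable $y$, take $Z=\{y\}\cup\{p_i\mid y\text{ is not in }u_i\}$. We find that $y$ occurs once in $w$ if it occurs in $u_1$, and does not occur otherwise. So $w$ is a rearrangement of $u_1$. Now apply Lemma~\ref{lem:nclosed}.
\end{proof}

The same words give a new example. Over the alphabet $A=\{a,\bar a,b,\bar b,d\}$, let
\[
K=\{a,\bar a\}^*\{b,\bar b\}^*\ \cup\ \{a,\bar a\}^*\,\bar a\,\{a,\bar a\}^*\;d\;\{b,\bar b\}^*\,\bar b\,\{b,\bar b\}^*.
\]
Construct $E$ from $A^*\setminus K$ in the same way as $S_U$, but using all finite subsets of $A^*$. Then $E$ is a finite ai-semiring. The empty set gives an additive identity that is a multiplicative zero, and the empty word gives a multiplicative identity.

\begin{thm}\label{thm:E}
The semiring $E$ satisfies $x^2\leq x$ and is SNFB. Its variety contains neither $S_7$ nor any semiring with a nontrivial subgroup.
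\end{thm}
\begin{proof}
For the inequality it suffices to show that $pvv's\in K$ implies $pvs\in K$ or $pv's\in K$. This is clear if $pvv's$ has no $d$. If $d$ occurs in $v$ or $v'$, delete that factor. Otherwise $v$ and $v'$ lie on the same side of $d$, and we can delete one of them while keeping a barred letter on that side. The inequality $x^2\leq x$ fails in $S_7$. For an element $x$ of a subgroup with identity $e$, it gives $x\leq e$ and likewise $x^{-1}\leq e$, so that $x=e$.

Let $T$ be finite with $E\in\V(T)$, let $n\geq2$, and take $\mathcal F$ from Lemma~\ref{lem:coverfree}. Call a word \emph{well formed} if it consists of some letters $x_i$, then at most one $z$, then some letters $y_j$. Let $U$ consist of the words that are not well formed, together with the well formed words whose content is that of a word in $\mathcal F$. Then $\mathcal F\subseteq U$ and $q\notin U$, so $U$ is not closed for $\V(T)$. Given $w\notin U$ and $u_1,\dots,u_n\in U$, we show that $E$ fails $w\leq u_1+\dots+u_n$.

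Assign $\varnothing$ to the variables not in $w$. On the variables of $w$, assign $d$ to $z$, either $a$ or $\bar a$ to each $x_i$, and either $b$ or $\bar b$ to each $y_j$. If $u_l$ is not well formed, or has a letter outside $w$, then its value avoids $K$ in every context. Let $C_1,\dots,C_r$ be the distinct contents of the remaining words $u_l$. Each is the content of a word of $\mathcal F$ and is contained in the content of $w$.

If $r=0$, then the value of $w$, placed between $\bar a$ and $\bar b$, lies in $K$, and we are done. If $r=1$, then $w$ has a letter outside $C_1$. Give a barred value to that letter alone on its side of $z$, and to every letter on the other side. If $r\geq2$, give barred values to just two letters: some $x_i$ that lies only in $C_1$, and some $y_j$ that lies only in $C_2$. In both cases the value of $w$ is in $K$, and the value of no $u_l$ is. Hence $U$ is $n$-closed, and Lemma~\ref{lem:nclosed} applies.
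\end{proof}

\section{The classifications}\label{sec:class}
It remains to see what happens when linear words are not minimal. In the next two lemmas $T$ is a finite ai-semiring satisfying $w\leq x_1\cdots x_m$, where $w$ is a word over $x_1,\dots,x_m$ other than $x_1\cdots x_m$.

\begin{lem}\label{lem:caseI}
If $T$ satisfies \textup{(L1)}, then it satisfies \Del\ or \Spl.
\end{lem}
\begin{proof}
Put $W=x_0wx_{m+1}$, so that $T$ satisfies $W\leq x_0\cdots x_{m+1}$.

Suppose first that $W$ has a factor $x_ix_j$ with $j\geq i+2$. Assign $e$ to the variables before $x_i$ and $f$ to those after $x_j$. Assign $ea$ to $x_i$ and $bf$ to $x_j$. To $x_{i+1},\dots,x_{j-1}$ assign $xgy$ if there is only one of them, and $xg,g,\dots,g,gy$ otherwise. The right side takes the value $ea(xgy)bf$. The value of $W$ has the form $(ete)\,ab\,(ft'f)$, which is at least $eabf$ by (L1). So \Del\ holds.

Otherwise the subscripts in $W$ rise from $0$ to $m+1$ by at most $1$ at each step. All variables therefore occur, and their first occurrences are in order. As $w\neq x_1\cdots x_m$, some $x_i$ with $1\leq i\leq m$ occurs twice. Assign $gpesh+gp'es'h$ to $x_i$, assign $g$ to the earlier variables, and assign $h$ to the later ones. The right side takes the same value as $x_i$. Expand the value of $W$, choosing the first summand at the first occurrence of $x_i$ and the second summand at the next. We see that this value is at least an element of the form $(gtg)\,p\,(et'e)\,s'\,(ht''h)$. By (L1) it is at least $gpes'h$. So \Spl\ holds.
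\end{proof}

\begin{lem}\label{lem:caseII}
If $T$ satisfies \textup{(L0)} and \textup{(L2)} but not \textup{(L1)}, then it satisfies \Cl.
\end{lem}
\begin{proof}
\emph{Step 1: local monoids are Clifford semigroups.}
For $x\in eTe$, (L0) gives $x\leq x^{\omega+1}$, and (L2) gives equality. So $eTe$ is a union of groups. Let $f,f'$ be idempotents of $eTe$. Then $f+f'\leq(f+f')^2$, so $f+f'$ is idempotent by (F1). Since $e\leq f$ and $e\leq f'$ by (L0), we have $f+f'\leq ff'\leq(f+f')^2=f+f'$. So the idempotents of $eTe$ commute, as required.

Since (L1) fails and (L0) holds, some element of a local monoid is not idempotent. Hence $T$ has a nontrivial subgroup.

\emph{Step 2: if $g,h$ are idempotents and $c\in gTh$, then $c=fc$ for some idempotent $f\in Thg$.}
The word $w$ contains every $x_i$. Otherwise, assigning a nonidentity group element to a missing variable and the group identity to the rest would contradict (F1). So $w$ has a factor $x_jx_i$ with $j\geq i$.

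Assign $c$ to $x_i$, assign $g$ to the earlier variables, and assign $h$ to the later ones. Then multiply by $g$ on the left and by $h$ on the right. The value of $x_j$ ends in $h$, so we obtain $vcv'\leq c$ with $v\in gTg\cap Thg$ and $v'\in hTh$. Iterating gives $v^\omega cv'^\omega\leq c$, while (L0) gives $c=gch\leq v^\omega cv'^\omega$. So equality holds, and $f=v^\omega$ is as required.

\emph{Step 3: every $c\in gTh$ lies in a subgroup.}
First let $c$ be any regular element, say $c=ctc$. Step 2, applied with the idempotents $ct$ and $tc$, shows that $c\in T^1c^2T^1$. So $c$ lies in a subgroup.

Thus every regular $\mathcal J$-class of $T$ is a completely simple semigroup. It follows that for regular $c$, the set $T_c=\{t\mid c\in T^1tT^1\}$ is a subsemigroup whose minimal ideal is the $\mathcal J$-class of $c$; see \cite[\S8.1]{Alm}.

Now let $c\in gTh$ be arbitrary, with $f$ as in Step 2. Then $h\in T_f$, so $fhf$ lies in the maximal subgroup at $f$, and $f\in Thf$. Hence $c=fc\in Thc$, so $c$ is $\mathcal L$-related to $hc$. The element $hc\in hTh$ is regular by Step 1. So $c$ is regular, and therefore lies in a subgroup.

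\emph{Step 4: every regular $\mathcal J$-class $J$ is the direct product of a group and a rectangular band.}
It suffices to show that $ef$ is idempotent for all idempotents $e,f\in J$. Let $e'$ be the idempotent with $e'\mathrel{\mathcal L}e$ and $e'\mathrel{\mathcal R}f$. Then $e+e'$ is idempotent. The element $d=(e+e')f=ef+f$ lies in $(e+e')Tf$, so $d=d^{\omega+1}$ by Step 3. Therefore
\[
ef=ed=ed^{\omega+1}\geq e(ef)^\omega f=(ef)^\omega,
\]
and (F1) gives $ef=(ef)^\omega$.

\emph{Step 5: the law \Cl.}
Let $c$ and $c'$ be the two sides of either equation in \Cl. They lie in $gTh$, so they are regular. Each is a product of divisors of the other, so $c'\in T_c$ and $c\in T_{c'}$. Thus they lie in the same $\mathcal J$-class $J$.

The elements $cg$ and $c'g$ lie in $J\cap gTg$. They are then $\mathcal J$-related within the Clifford semigroup $gTg$, and so are $\mathcal H$-related. As $c\mathrel{\mathcal R}cg$ and $c'\mathrel{\mathcal R}c'g$, we have $c\mathrel{\mathcal R}c'$. Dually $c\mathrel{\mathcal L}c'$.

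Fix an idempotent $f\in J$. By Step 4, $ufu'=uu'$ for all $u,u'\in J$. Hence $t\mapsto ftf$ is a homomorphism from $T_c$ to the maximal subgroup at $f$. By Step 4 again, it is injective on each $\mathcal H$-class of $J$. Both equations of \Cl\ hold in groups, so $c$ and $c'$ have the same image. Thus $c=c'$.
\end{proof}

We can now give a necessary condition for the finite basis property that applies to every finite ai-semiring.

\begin{thm}\label{thm:necessary}
Let $T$ be a finitely based finite ai-semiring.
\begin{enumerate}
\item If $T$ is lattice-free, then it satisfies \Del, \Spl\ or \Cl.
\item If $T$ is not lattice-free, then it satisfies \textup{(L2)}.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:S7} and Lemma~\ref{lem:local}(2), $T$ satisfies (L1) or (L2). As (L1) implies (L0), this proves (2). For (1), assume that $T$ fails \Spl. By Theorem~\ref{thm:NFB}, linear words are not minimal for $T$. If $T$ satisfies (L1), then Lemma~\ref{lem:caseI} gives \Del. Otherwise Lemma~\ref{lem:caseII} gives \Cl.
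\end{proof}

Section~\ref{sec:FB} shows that part (1) cannot be improved by any further law.

\begin{thm}\label{thm:main}
The following are equivalent for a finite lattice-free ai-semiring $S$\textup{:}
\begin{enumerate}
\item $S\in\V(T)$ for some finitely based finite lattice-free ai-semiring $T$\textup{;}
\item the subgroups of $S$ have abelian Sylow subgroups, and $S$ satisfies at least one of \Del, \Spl\ and \Cl.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). The condition on subgroups follows from (F2). By Theorem~\ref{thm:necessary}(1), $T$ satisfies one of the three laws, and $S$ inherits it. The converse is given by Propositions~\ref{pro:spl}, \ref{pro:del} and~\ref{pro:cl}.
\end{proof}

\begin{thm}\label{thm:absolute}
Let $S$ be a finite ai-semiring in which some local monoid fails $x^{\omega+1}\leq x$. Then $S$ is SNFB if and only if it fails \Del.
\end{thm}
\begin{proof}
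If $S$ satisfies \Del, then it is not SNFB by Proposition~\ref{pro:del}. Conversely, let $T$ be finite and FB with $S\in\V(T)$. Then $T$ fails (L2), so it fails both \Spl\ and \Cl. By Theorem~\ref{thm:necessary}, $T$ is lattice-free and satisfies \Del. Hence $S$ satisfies \Del.
\end{proof}

Each law involves a fixed number of elements. Also, a finite group has a nonabelian Sylow subgroup exactly when two of its elements generate a nonabelian $p$-group. So the conditions in Theorems~\ref{thm:main} and~\ref{thm:absolute} can be tested in polynomial time from the tables of $S$.

None of the three laws is redundant. Let $B_0=\{e,f,a,0\}$ be the flat semiring whose only nonzero products are $ee=e$, $ff=f$ and $ea=af=a$. It satisfies \Spl, because each set $gB_0h$ has at most one nonzero element. It fails \Del\ because $ef=0\not\leq a=eaf$, and it fails \Cl\ because $ea^{\omega+1}f\neq eaf$. Similarly, $S_{53}$ satisfies only \Del, and $\flat(G)$ satisfies only \Cl\ when $G$ is a nontrivial finite group. This gives the following.

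\begin{cor}\label{cor:products}
Let $G$ be a nontrivial finite group. A finite lattice-free ai-semiring is NFB if its variety contains two of $S_{53}$, $B_0$ and $\flat(G)$.
\end{cor}

Yue, Ren and Gao \cite{YRG} had already shown that the finite basis property can be lost in a join, and Shao and Yue \cite{SY} study the related Brandt semirings. When $S_{53}$ is one of the two semirings in Corollary~\ref{cor:products}, Theorem~\ref{thm:absolute} removes the lattice-free hypothesis. This leads to a small example.

\begin{example}\label{eg:five}
Add to $B_0$ an element $b$ with $e<b<0$, incomparable with $f$ and $a$. Put $eb=be=b$, and let all other products involving $b$ be $0$. The resulting $5$-element ai-semiring $F$ is SNFB. Its variety contains neither $S_7$ nor any finite semiring with a nontrivial subgroup.
\end{example}
\begin{proof}
The semiring axioms are checked directly. The subsemiring $\{e,b,0\}$ is a copy of $S_{53}$, so $F$ fails (L2). The subsemiring $B_0$ fails \Del. Hence Theorem~\ref{thm:absolute} applies. The local monoids of $F$ are $\{e,b,0\}$, $\{f,0\}$ and $\{0\}$, so $F$ satisfies (L1). This law fails in $S_7$, and by (F1) it fails in every finite semiring with a nontrivial subgroup.
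\end{proof}

\section{Open problems and future directions}\label{sec:problems}
The three laws determine which semirings lie below a finitely based one, but they do not decide the finite basis property itself. For instance, nilpotent semirings satisfy all three, and many of them are NFB \cite[Theorem 4.9]{JRZ}. The problems below concern the part of the boundary that we have not located.

Theorem~\ref{thm:main} requires the larger semiring $T$ to be lattice-free. By Theorem~\ref{thm:necessary}(2), the only other candidates for $T$ contain $D_2$ and satisfy (L2).
\begin{problem}
\begin{enumerate}
\item Does Theorem~\ref{thm:main} remain true if $T$ is not required to be lattice-free?
\item Are $B_0\times\flat(\mathbb Z_2)$ and $B_0\times D_2$ strongly nonfinitely based?
\end{enumerate}
\end{problem}

For a semiring with a multiplicative identity, (L2) is the single law $x^{\omega+1}\leq x$. Theorem~\ref{thm:E} shows that this law, even together with trivial subgroups, does not prevent a semiring from being SNFB.
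\begin{problem}
\begin{enumerate}
\item Which finite ai-semirings satisfying $x^{\omega+1}\leq x$ are SNFB?
\item Is the SNFB property decidable for all finite ai-semirings?
\end{enumerate}
\end{problem}

Finally, Example~\ref{eg:five} leaves one order undecided, since $S_7$ is the only NFB ai-semiring with at most three elements \cite[Corollary 5.1]{JRZ}.
\begin{problem}
Is there a $4$-element SNFB ai-semiring whose variety omits $S_7$?
\end{problem}

\end{document}
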